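\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\boxprod}{\mathbin\square}
\DeclareMathOperator*{\colim}{colim}
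\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ani}{Ani}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\THH}{THH}

\begin{document}
\title{Rigidity of Commutative Monoids in Model Categories with Cofibrant Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a monoidal model category with cofibrant unit whose homotopy theory is presentable and additive, for instance stable. We prove that if commutative monoids in $\M$ inherit a model structure, then the $E_\infty$-ring of maps from the unit to any commutative monoid is a simplicial commutative ring, naturally and in an essentially unique way. Thus $\M$ is linear over the integers, and Lewis's obstruction for spectra extends to every model of every such homotopy theory that is not. We then show that the connective modules over a connective $E_\infty$-ring $k$ have a model of this kind if and only if $k$ is a simplicial commutative ring. Under the strong commutative monoid axiom, the commutative monoids in such a model are the simplicial commutative $k$-algebras. These results rest on a rigidity theorem for the algebraic theory of commutative rings, which we deduce from B\"okstedt periodicity and functor cohomology.
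\end{abstract}

\maketitle

\section{Introduction}

Strictly commutative monoids in model categories are used to present two different kinds of homotopical commutative algebra. In simplicial modules they are simplicial commutative rings \cite{quillen}, the affine objects of derived algebraic geometry. In the modern categories of spectra they are $E_\infty$-rings \cite{MMSS}. White \cite{white} placed both in one framework by introducing the commutative monoid axiom, which together with the monoid axiom of \cite{SS00} allows commutative monoids to inherit a model structure. His theorem does not say which homotopy theory results. The rectification theorems of \cite{white}, \cite{HA}, and \cite{PS} recognize when the answer is $E_\infty$-algebras, but do not describe it otherwise.

The two kinds of example differ at the unit, which is cofibrant in simplicial modules. An argument of Lewis \cite{lewis} shows that it cannot be cofibrant in the usual categories of spectra if commutative monoids are to inherit a model structure (see \cite[\S 14]{MMSS}). Lawson \cite{lawson} found a related obstruction for $\Gamma$-spaces. Either requirement can be met on its own. Every presentably symmetric monoidal $\infty$-category has a model in which commutative monoids inherit a model structure \cite{NSa}, and under mild hypotheses the unit of a monoidal model category can be made cofibrant \cite{muro}. One would like to know when both can be met at once, and what the commutative monoids then are. A cofibrant unit is assumed in a good part of the general theory, including \cite[Corollary 3.6 and Theorem 4.2]{white} and \cite[\S 4.5.4]{HA}.

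In this paper we address these questions for additive homotopy theories, which include all stable ones. Our main result, Theorem \ref{thm:main}, says that a cofibrant unit always leads to simplicial commutative rings. If the unit $\one$ is cofibrant and commutative monoids inherit a model structure, then for every commutative monoid $R$ the connective $E_\infty$-ring of derived maps $\one\to R$ refines to a simplicial commutative ring. The space of natural refinements is contractible. We assume no enrichment, no additivity at the point-set level, no compactness of the unit, and no axiom on symmetric powers. Taking $R=\one$ shows that the symmetric monoidal homotopy theory is $\Z$-linear. Theorem \ref{thm:classification} gives a converse and a classification for connective modules over a connective $E_\infty$-ring.

The link with algebra is that, for a cofibrant unit, the free commutative monoid on $n$ copies of $\one$ is a coproduct of copies of $\one$ indexed by monomials. These objects form an algebraic theory which is a homotopical thickening of the theory of commutative rings. We show that all such thickenings come from a change of ground ring (Theorem \ref{thm:rigidity}). This also characterizes simplicial commutative algebras as the only theories of connective $E_\infty$-rings whose free objects are flat polynomial algebras (Proposition \ref{prop:recognition}). The obstruction groups are $\Ext$ groups from the K\"ahler differentials to the structure sheaf, viewed as functors on polynomial rings. Our main computation, Theorem \ref{thm:vanishing}, is that they all vanish.

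We know of the following related work. Lurie \cite[Proposition 1.6.20]{ell2} and Szafarczyk \cite{szafarczyk} show that the additive group does not lift to the sphere spectrum. Lahoti and Manam \cite{LM} study how far a ring stack is determined by its multiplicative monoid. Antieau, H\"ubner, Kubrak, and Nuiten \cite{AHKN} classify flat theories of derived rings with extra operations over a discrete ring. There the derived ring structure is given, whereas here it has to be produced. Our proof uses the cohomology of algebraic theories of Jibladze and Pirashvili \cite{JP}, obstruction theory in the style of Dwyer, Kan, and Smith \cite{DKS}, B\"okstedt periodicity, and the functor cohomology computations of \cite{chalupnik}, \cite{touze}, and \cite{DT}. The relation between these last two subjects goes back to \cite{breen} and \cite{PW}, and the use of a scalar to separate weights is standard in both.

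Section \ref{sec:prelim} fixes notation. In Section \ref{sec:main} we prove the main theorem, placing the obstruction theory in Appendix \ref{app:lifting} and the vanishing theorem in Appendix \ref{app:vanishing}. Section \ref{sec:additional} contains the classification and an application to the affine line. Section \ref{sec:examples} collects examples and records the questions we leave open.

\section{Preliminaries}\label{sec:prelim}

Our monoidal model categories are closed symmetric monoidal, with functorial factorizations. We write $\M_\infty$ for the $\infty$-category obtained by inverting the weak equivalences. It is symmetric monoidal, and the functor $\M\to\M_\infty$ is lax symmetric monoidal and strong on cofibrant objects \cite[Theorem A.7]{NSc}. This gives a comparison functor
\[
\Theta:\CMon(\M)_\infty\longrightarrow \CAlg(\M_\infty)
\]
from strictly commutative monoids to $E_\infty$-algebras. Commutative monoids \emph{inherit} a model structure if they have one whose weak equivalences and fibrations are created in $\M$. We call $\M$ \emph{homotopically additive} if $\M_\infty$ is presentable and its homotopy category is additive. Every combinatorial stable model category is an example.

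Let $\C$ be an additive presentably symmetric monoidal $\infty$-category. It receives a unique colimit-preserving symmetric monoidal functor from connective spectra \cite{GGN}. We denote the right adjoint by $\Gamma$, so that $\Omega^\infty\Gamma X=\Map(\one,X)$. It carries $\CAlg(\C)$ to the $\infty$-category $\CAlg^{\cn}$ of connective $E_\infty$-rings. We say $\C$ is \emph{$\Z$-linear} if there is an $E_\infty$-map $\Z\to\Gamma(\one)$, or equivalently a colimit-preserving symmetric monoidal functor $\Mod^{\cn}_\Z\to\C$.

For a commutative ring $k$, let $\Poly_k$ be the category of finitely generated polynomial $k$-algebras, and put $\Poly=\Poly_\Z$. The homotopy theory of simplicial commutative rings is the $\infty$-category $\Ani$ of \emph{animated rings}, that is, of functors from $\Poly^{op}$ to spaces which preserve finite products. An animated ring $A$ has an underlying $E_\infty$-ring
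\[
A^\circ=\colim_{P\to A}P\qquad(P\in\Poly),
\]
with $\Omega^\infty A^\circ\simeq A(\Z[x])$. The functor $(-)^\circ$ is conservative and preserves colimits \cite[\S 25.1.2]{SAG}.

Let $\cO=\cO_k$ be the tautological functor $P\mapsto P$ on $\Poly_k$, regarded as a commutative algebra in $\Fun(\Poly_k,\Sp)$. Its modules form the derived $\infty$-category of the abelian category of discrete $\cO$-modules. We write $\hom_\cO$ for mapping spectra and $\Ext^i_\cO=\pi_{-i}\hom_\cO$. Two modules will be central: the K\"ahler differentials $\Omega=\Omega_{\cO/k}$, and the $E_\infty$ cotangent complex $L_{\cO/\Sph}$ over the sphere. By \cite{BM}, the latter is
\begin{equation}\label{eq:cotangent}
L_{\cO/\Sph}\simeq\colim_n\ \Sigma^{-n}\,\mathrm{cofib}(\cO\to S^n\otimes\cO),
\end{equation}
where $S^n\otimes-$ is the tensor of $E_\infty$-rings with spaces.

\begin{defn}
Let $\Phi$ be an additive functor from free $k$-modules to abelian groups. It need not preserve infinite sums. We write $\Phi\cO$ for the discrete $\cO$-module $P\mapsto\Phi(P)$, where $a\in P$ acts by $\Phi$ of multiplication by $a$.
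\end{defn}

A \emph{natural system} $D$ on a small category $B$ assigns to each morphism $f$ an abelian group $D(f)$, functorially for pre- and postcomposition. Its cohomology $H^*(B;D)$ is that of the complex $C^m(B;D)=\prod D(f_m\cdots f_1)$, where the product runs over strings of $m$ composable morphisms \cite{BW}. We need the following case of a result of \cite{JP}.

\begin{lemma}\label{lemma:JP}
Let $\cF$ be a discrete $\cO_\Z$-module, and put $D(P\to Q)=\Der(P,\cF(Q))$. Then $H^*(\Poly;D)\cong\Ext^*_\cO(\Omega,\cF)$.
\end{lemma}

\begin{proof}
We have $C^m(\Poly;D)=\Hom_\cO(B_m,\cF)$, where
\[
B_m(Q)=\bigoplus_{P_0\to\dots\to P_m\to Q}Q\otimes_{P_0}\Omega_{P_0}.
\]
Each $B_m$ is projective because each $\Omega_{P_0}$ is free. The complex $B_\bullet(Q)$ computes the derived colimit of $Q\otimes_P\Omega_P$ over $\Poly_{/Q}$. This category has a terminal object, so $B_\bullet$ resolves $\Omega$.
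\end{proof}

\section{An animated ring structure on commutative monoids}\label{sec:main}

We abbreviate $\Gamma\Theta R$ to $\Gamma R$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\M$ be a homotopically additive monoidal model category with cofibrant unit, and suppose that commutative monoids inherit a model structure. Then the functor
\[
\Gamma:\CMon(\M)_\infty\longrightarrow\CAlg^{\cn}
\]
lifts along $\Ani\to\CAlg^{\cn}$, and the space of lifts is contractible. In particular, $\Gamma(\one)$ underlies an animated ring and $\M_\infty$ is $\Z$-linear.
\end{theorem}

The model category enters the proof only through one property of $\Theta$.

\begin{defn}\label{defn:flat}
Let $\C$ be an additive presentably symmetric monoidal $\infty$-category. A functor $\Theta:\A\to\CAlg(\C)$ \emph{has flat free algebras} if for each $n\ge0$ there are an object $T_n\in\A$ and elements $x_1,\dots,x_n\in\pi_0\Gamma T_n$ such that:
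\begin{enumerate}[(F1)]
\item for every $R\in\A$, evaluation at the $x_i$ is an equivalence $\Map_\A(T_n,R)\to(\Omega^\infty\Gamma R)^n$;
\item the monomials in the $x_i$ define an equivalence $\coprod_{\N^n}\one\to\Theta T_n$ in $\C$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:rigidity}
If $\Theta:\A\to\CAlg(\C)$ has flat free algebras, then the space of lifts of $\Gamma:\A\to\CAlg^{\cn}$ to a functor $G:\A\to\Ani$ is contractible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The free-forgetful Quillen adjunction induces an adjunction between $\M_\infty$ and $\CMon(\M)_\infty$ \cite{MG}. Let $T_n$ be the free commutative monoid on the coproduct of $n$ copies of $\one$. That coproduct is cofibrant, so $T_n$ is a value of the derived left adjoint. This gives (F1). The underlying object of $T_n$ is $\coprod_{\N^n}\one$, and the inclusions of the summands are the monomials. A coproduct of cofibrant objects is a homotopy coproduct, so (F2) holds. Now apply Theorem \ref{thm:rigidity}. The last sentence follows because $\Z$ is the initial animated ring.
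\end{proof}

Theorem \ref{thm:rigidity} is a consequence of the following computation, which is carried out in Appendix \ref{app:vanishing}.

\begin{theorem}\label{thm:vanishing}
Let $\cO=\cO_\Z$, and let $\Phi$ be any additive functor from free abelian groups to abelian groups. Then
\begin{enumerate}
\item $\Ext^i_\cO(L_{\cO/\Sph},\Phi\cO)=0$ for all $i$;
\item $\Ext^i_\cO(\Omega,\Phi\cO)=0$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
For $P=\Z[x_1,\dots,x_n]$ write $T_P=T_n$, and let $\iota:P\to\pi_0\Gamma T_P$ be the ring map determined by the elements $x_i$.

\emph{Step 1: the homotopy category.} By (F1), homotopy classes of maps $T_P\to R$ correspond to ring maps $P\to\pi_0\Gamma R$. So there is a unique functor $\overline\Psi:\Poly\to h\A$ with $\overline\Psi(P)=T_P$ for which $\iota$ is natural.

For a free abelian group $V$, let $V\otimes\one\in h\C$ corepresent the functor $X\mapsto\Hom(V,[\one,X])$. It is a coproduct of copies of $\one$. Define additive functors
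\[
\Phi_j(V)=[\Sigma^j\one,V\otimes\one].
\]
The map $\iota$ corresponds to a map $P\otimes\one\to\Theta T_P$, which is an isomorphism by (F2). Under it, $\Theta\overline\Psi(f)$ becomes $f\otimes\one$, and multiplication by $\iota(a)$ becomes $(a\cdot-)\otimes\one$. Indeed, maps out of $P\otimes\one$ can be compared on elements of $P$, where these statements say that $\iota$ is natural and multiplicative. We obtain isomorphisms of $\cO$-modules
\begin{equation}\label{eq:homotopy}
\pi_j\Gamma\overline\Psi\cong\Phi_j\cO .
\end{equation}

\emph{Step 2: lifting $\overline\Psi$ to $\A$.} By (F1) the spaces $\Map(T_P,R)$ are infinite loop spaces, so their components are simple. Fix $g:T_P\to R$ and $j\ge1$. A map $S^j\to\Map(T_P,R)$ based at $g$ gives an $E_\infty$-map $\Gamma T_P\to(\Gamma R)^{S^j}$. On $\pi_0$ we get a ring map from $P$ to the trivial square-zero extension $\pi_0\Gamma R\oplus\pi_j\Gamma R$, and hence a derivation. This defines a homomorphism
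\[
\pi_j(\Map(T_P,R),g)\longrightarrow\Der(P,\pi_j\Gamma R),
\]
natural in $P$ and $R$. Evaluation at the variables identifies both sides with $(\pi_j\Gamma R)^n$, so it is an isomorphism.

By \eqref{eq:homotopy}, the homotopy groups of mapping spaces along $\overline\Psi$ therefore form the natural systems $(P\to Q)\mapsto\Der(P,\Phi_j(Q))$. These have no cohomology, by Lemma \ref{lemma:JP} and Theorem \ref{thm:vanishing}(2). Proposition \ref{prop:lifting} now shows that the space of lifts $\Psi:\Poly\to\A$ of $\overline\Psi$ is contractible.

\emph{Step 3: lifting $\iota$.} Fix such a $\Psi$, and let $\mathcal R=\Gamma\Psi$. This is a connective commutative algebra in $\Fun(\Poly,\Sp)$. For $j\ge1$, the map $\tau_{\le j}\mathcal R\to\tau_{\le j-1}\mathcal R$ is a square-zero extension by $\Sigma^j\pi_j\mathcal R$ \cite[Corollary 7.4.1.28]{HA}. Suppose given a map $\cO\to\tau_{\le j-1}\mathcal R$ over $\iota$. By \eqref{eq:homotopy}, its lifts to $\tau_{\le j}\mathcal R$ are the nullhomotopies of a map
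\[
L_{\cO/\Sph}\to\Sigma^{j+1}\Phi_j\cO .
\]
They form a contractible space by Theorem \ref{thm:vanishing}(1). Passing to the limit, the space of natural $E_\infty$-maps $\eta:\cO\to\Gamma\Psi$ that induce $\iota$ is contractible.

\emph{Step 4: from $(\Psi,\eta)$ to $G$.} A functor $\Psi:\Poly\to\A$ preserving finite coproducts defines $G_\Psi:\A\to\Ani$ by $G_\Psi(R)=\Map(\Psi(-),R)$. For any lift $G$ of $\Gamma$, the functors $R\mapsto G(R)(P)$ are corepresentable by (F1). So $G$ has the form $G_\Psi$ for an essentially unique $\Psi$.

The formula $G_\Psi(R)^\circ=\colim_{\Psi P\to R}P$ exhibits $G_\Psi^\circ$ as the left Kan extension of $\cO$ along $\Psi$. Hence natural maps $\epsilon:G_\Psi^\circ\to\Gamma$ correspond to natural maps $\eta:\cO\to\Gamma\Psi$. By the Yoneda lemma, $\Omega^\infty\epsilon$ is the map $\Map(\Psi\Z[x],R)\to\Omega^\infty\Gamma R$ given by evaluation at $\eta(x)$.

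It follows that lifts of $\Gamma$ are the same as pairs $(\Psi,\eta)$ such that each $\Psi P$, with the elements $\eta(x_i)$, satisfies (F1). Note that this condition forces $\Psi$ to preserve finite coproducts. Objects satisfying (F1) are unique up to unique isomorphism in $h\A$. So such a pair amounts to a lift $\Psi$ of $\overline\Psi$ together with a lift $\eta$ of $\iota$. By Steps 2 and 3 the space of these is contractible.
\end{proof}

\begin{corollary}\label{cor:lewis}
Let $\C$ be an additive presentably symmetric monoidal $\infty$-category which is not $\Z$-linear. If $\M$ is any monoidal model category presenting $\C$ in which commutative monoids inherit a model structure, then the unit of $\M$ is not cofibrant.
\end{corollary}

\begin{remark}
Lewis's argument uses a topological enrichment to turn $\Omega^\infty\Gamma(\one)$ into a strictly commutative monoid under multiplication. It concludes that the component of $1$ is a product of Eilenberg--Mac Lane spaces. Theorem \ref{thm:main} needs no enrichment, and it makes addition, multiplication, and distributivity strict at once. Theorem \ref{thm:classification} shows that in the connective case nothing stronger can be said about $\Gamma(\one)$.
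\end{remark}

\section{Additional Results}\label{sec:additional}

\subsection{Classification}

We first record the characterization of animated algebras mentioned in the introduction.

\begin{proposition}\label{prop:recognition}
Let $k$ be a connective $E_\infty$-ring, and let $\A$ be a locally small cocomplete $\infty$-category. Suppose that $\Theta:\A\to\CAlg(\Mod_k^{\cn})$ is conservative, preserves sifted colimits, and has flat free algebras. Then $k$ underlies an animated ring $\mathbf k$, and there is an equivalence $\A\simeq\Ani_{\mathbf k/}$ which identifies $\Theta$ with the forgetful functor.
\end{proposition}

\begin{proof}
Let $G$ be the lift from Theorem \ref{thm:rigidity}, and put $\mathbf k=G(T_0)$. By (F2) we have $\mathbf k^\circ\simeq k$. By (F1) the object $T_0$ is initial, so $G$ takes values in $\Ani_{\mathbf k/}$. It preserves sifted colimits because $\Theta$ does.

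The map $\mathbf k[x_1,\dots,x_n]\to G(T_n)$ is an equivalence by (F2). By (F1), $G$ restricts to an equivalence from the full subcategory on the $T_n$ to the full subcategory on the polynomial $\mathbf k$-algebras. On both sides these objects are compact projective, are closed under finite coproducts, and jointly detect equivalences. So both $\infty$-categories are freely generated by them under sifted colimits \cite[Proposition 5.5.8.22]{HTT}, and $G$ is an equivalence.
\end{proof}

To apply this to model categories we use the \emph{strong commutative monoid axiom} of \cite{white}. It asks that $h^{\boxprod n}/\Sigma_n$ be a (trivial) cofibration whenever $h$ is.

\begin{lemma}\label{lemma:colimits}
Let $\M$ satisfy the hypotheses of \cite[Theorem 3.2]{white} and the strong commutative monoid axiom. Suppose that the unit and the domains of the generating cofibrations are cofibrant. Then $\Theta:\CMon(\M)_\infty\to\CAlg(\M_\infty)$ preserves colimits.
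\end{lemma}

\begin{proof}
Cofibrant commutative monoids, and cofibrations between them, remain so in $\M$ \cite[Proposition 3.5 and Corollary 3.6]{white}. So $\Theta$ preserves transfinite composites of such cofibrations. It also preserves the initial object.

Let $h:K\to L$ be a generating cofibration, put $A=\Sym(K)$ and $B=\Sym(L)$, and let $A\to X$ be a map to a cofibrant commutative monoid. By \cite[Proposition B.2 and Appendix C]{white}, $B$ is the colimit of $A$-modules $A=B_0\to B_1\to\cdots$, where $B_{n-1}\to B_n$ is a pushout of $A\otimes h^{\boxprod n}/\Sigma_n$. The maps $h^{\boxprod n}/\Sigma_n$ are cofibrations between cofibrant objects, by the filtration in the proof of \cite[Lemma A.3]{white}. Hence these pushouts and this colimit are homotopy colimits in $\M$, both before and after applying $X\otimes_A-$.

For an $A$-module $N$, consider the map from the relative tensor product of $X$ and $N$ in $\M_\infty$ to the strict one, $X\otimes_AN$. It is an equivalence when $N=A\otimes Y$ with $Y$ cofibrant. By induction it is an equivalence for each $B_n$, and so for $B$. Thus $\Theta$ preserves the pushout $X\otimes_AB$. By pasting and transfinite composition, it preserves pushouts of cofibrant commutative monoids along all relative cell complexes. Therefore it preserves pushouts and coproducts, and hence all colimits.
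\end{proof}

\begin{theorem}\label{thm:classification}
Let $k$ be a connective $E_\infty$-ring.
\begin{enumerate}
\item The symmetric monoidal $\infty$-category $\Mod_k^{\cn}$ has a model with cofibrant unit in which commutative monoids inherit a model structure if and only if $k$ underlies an animated ring.
\item Let $\M$ be as in Lemma \ref{lemma:colimits}, and suppose that $\M_\infty$ is symmetric monoidally equivalent to $\Mod_k^{\cn}$ or to $\Mod_k$. Then $k$ has a canonical refinement to an animated ring $\mathbf k$, and the connective objects of $\CMon(\M)_\infty$ form an $\infty$-category equivalent to $\Ani_{\mathbf k/}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), necessity is Theorem \ref{thm:main}. For sufficiency, represent the animated ring by a simplicial commutative ring and let $\M$ be its category of simplicial modules. This presents $\Mod_k^{\cn}$ and has cofibrant unit. Its commutative monoids carry Quillen's model structure \cite[II.4]{quillen}.

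For (2), let $\A$ consist of the commutative monoids whose underlying $k$-module is connective. It contains the objects $T_n$, and it is closed under colimits by Lemma \ref{lemma:colimits}. The functor $\Theta$ is conservative because weak equivalences are created in $\M$. So Proposition \ref{prop:recognition} applies.
\end{proof}

A discrete ring has only one refinement to an animated ring. So for discrete $k$, the connective commutative monoids in (2) are the simplicial commutative $k$-algebras, whatever model $\M$ is chosen.

\subsection{Lifting the Affine Line}

Let $k$ be an $E_\infty$-ring. By a \emph{flat lift of the affine line} to $k$ we mean a functor $\Psi:\Poly\to\CAlg(\Mod_k)$, together with natural ring maps $\iota:P\to\pi_0\Psi P$, such that the monomials form a basis of each $\Psi P$ over $k$. Such a functor preserves finite coproducts. So it makes the spectral scheme $\operatorname{Spec}\Psi(\Z[x])$ into a commutative ring object. The results of \cite{ell2} and \cite{szafarczyk} exclude the case $k=\Sph$, using only the addition. For the full ring structure we can treat every $k$.

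\begin{corollary}
The space of flat lifts of the affine line to $k$ is equivalent to the space of $E_\infty$-maps $\Z\to k$.
\end{corollary}

\begin{proof}
The isomorphism \eqref{eq:homotopy} and Step 3 above use only (F2) and the naturality of $\iota$. So $\iota$ lifts uniquely to a natural $E_\infty$-map $\eta:\cO\to\Psi$. Its value at $\Z$ is a map $\Z\to k$. Given that map, $\eta$ is the same as a map of $k$-algebras $k\otimes_\Z\cO\to\Psi$. The condition on monomials says that this is an equivalence, so the remaining data form a contractible space.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, a \emph{good model} for $\C$ is a monoidal model category presenting $\C$ in which the unit is cofibrant and commutative monoids inherit a model structure.

\subsection{Spectra}

For $1\le n<\infty$, the spectrum $H\Z$ is $K(n)$-acyclic. So $\C$ is not $\Z$-linear if it admits a colimit-preserving symmetric monoidal functor to the $K(n)$-local modules over a nonzero $K(n)$-local $E_\infty$-ring. By Corollary \ref{cor:lewis}, none of the following has a good model:
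\begin{itemize}
\item spectra, connective spectra, and $K(n)$-local spectra;
\item modules over $MU$, $ku$, $KU$, $tmf$, or a Morava $E$-theory;
\item genuine $G$-spectra, and motivic spectra over the complex numbers.
\end{itemize}
Thus giving up the cofibrancy of the unit, as the positive model structures do, is unavoidable in any point-set category for these theories.

\subsection{Chain Complexes and Stable Module Categories}

Theorem \ref{thm:main} also constrains homotopy theories which are $\Z$-linear. Classes of positive even degree in the homotopy of an animated ring admit divided powers \cite{cartan}. So in a good model, $x^p$ is divisible by $p$ for every commutative monoid $R$, every prime $p$, and every $x\in\pi_{2d}\Gamma R$ with $d>0$.

The differential graded algebra $\F_p[x]$ with $|x|=2$ violates this. We recover the familiar failure of inheritance for chain complexes over $\F_p$. Simplicial vector spaces give a good model for the connective part of the same homotopy theory, so there the trouble lies in the choice of model.

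For the stable module category of $\F_p[C_p]$, the ring $\pi_*\Gamma(\one)$ is the connective part of Tate cohomology. It has characteristic $p$ and contains a non-nilpotent class of degree $2$. Hence this homotopy theory has no good model at all, although it is $\F_p$-linear. The same argument applies to any finite group of order divisible by $p$ with periodic mod $p$ cohomology. Stable module categories are among the examples left open in \cite[\S 5.6]{white}.

\subsection{Other Examples}

Theorem \ref{thm:main} applies to all commutative monoids, but Theorem \ref{thm:classification}(2) classifies only the connective ones. In the stable case we expect the remaining ones to be derived commutative algebras in the sense of \cite{raksit}, for which a point-set model is given in \cite{BCN}. We have not proved this. Our method also says nothing about models whose free algebras are not flat, such as the positive model structures.

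\appendix

\section{Lifting Functors from the Homotopy Category}\label{app:lifting}

The following is a form of the obstruction theory of \cite{DKS}. We include a proof.

\begin{proposition}\label{prop:lifting}
Let $B$ be a small category, $\A$ an $\infty$-category, and $F:B\to h\A$ a functor. For $f:x\to y$ in $B$, let $Y(f)\subset\Map(Fx,Fy)$ be the component of $Ff$. Suppose that each $Y(f)$ is simple, so that $D_j(f)=\pi_jY(f)$ is a natural system for $j\ge1$. If $H^m(B;D_j)=0$ for all $m\ge0$ and $j\ge1$, then the space of lifts of $F$ to $\A$ is contractible.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the space of lifts. Restriction to objects gives a fiber sequence with connected base,
\[
\mathcal L'\to\mathcal L\to\prod_{x\in B}BY(\mathrm{id}_x),
\]
where $\mathcal L'$ is the space of lifts with prescribed values on objects. The category $B$ is the colimit of its simplices $\sigma=(f_1,\dots,f_n):[n]\to B$. By the Segal condition,
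\[
\mathcal L'\simeq\lim_\sigma Y(\sigma),\qquad Y(\sigma)=Y(f_1)\times\dots\times Y(f_n).
\]

We compute the derived limits of $\sigma\mapsto\pi_jY(\sigma)$. Put $C^m(\sigma)=C^m([n];\sigma^*D_j)$. The category $[n]$ is free. So its cohomology vanishes above degree one \cite[Theorem 6.3]{BW}, and a $1$-cocycle is freely determined by its values on the generating arrows. We get an exact sequence of diagrams
\[
0\to\pi_jY(\sigma)\to C^1(\sigma)\to C^2(\sigma)\to\cdots .
\]
The diagram $C^m(-)$ is right Kan extended from the discrete set of $m$-simplices of $B$. It therefore has limit $C^m(B;D_j)$ and no higher derived limits. It follows that
\[
{\lim}^s\,\pi_jY=H^{s+1}(B;D_j)=0\quad(s\ge1),
\]
and that $\lim\pi_jY$ is the group $Z^1(B;D_j)$ of $1$-cocycles.

Now climb the Postnikov tower of the diagram $Y$. Over a point of $\lim\tau_{\le j-1}Y$, the fibers of $\tau_{\le j}Y\to\tau_{\le j-1}Y$ form a gerbe. It is banded by $\pi_jY$ because the spaces are simple. Such gerbes are classified by $\lim^{j+1}\pi_jY=0$ \cite[\S 7.2.2]{HTT}. So the gerbe is trivial, and its space of sections is a $K(Z^1(B;D_j),j)$. Thus $\mathcal L'$ is nonempty and connected, with $\pi_j\mathcal L'=Z^1(B;D_j)$.

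The connecting map $\prod_xY(\mathrm{id}_x)\to\mathcal L'$ is given by conjugating a chosen lift. On $\pi_j$ it is, up to sign, the coboundary $C^0(B;D_j)\to Z^1(B;D_j)$. This is bijective because $H^0$ and $H^1$ vanish. Hence $\mathcal L$ is contractible.
\end{proof}

\section{Proof of the Vanishing Theorem}\label{app:vanishing}

\subsection{Negligible Modules}

Fix a commutative ring $k$ and put $\cO=\cO_k$. Call an $\cO$-module $\cG$ \emph{negligible} if $\hom_\cO(\cG,\Phi\cO)=0$ for every additive functor $\Phi$ on free $k$-modules. Call a map an \emph{$n$-equivalence} if its cofiber is negligible. Theorem \ref{thm:vanishing} says that $L_{\cO/\Sph}$ and $\Omega$ are negligible when $k=\Z$.

Let $\Free_k$ be the category of finitely generated free $k$-modules, and let $I$ be its inclusion into $k$-modules. We extend functors on $\Free_k$ to all free modules by filtered colimits. Since $k$ is initial in $\Poly_k$, we have
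\begin{equation}\label{eq:sections}
\hom_\cO(\cO,\Phi\cO)=\Phi(k).
\end{equation}

\begin{lemma}\label{lemma:formal}
\begin{enumerate}
\item Negligible modules are closed under colimits, shifts, retracts, and tensor products with arbitrary $\cO$-modules.
\item Let $G$ and $\cF$ be functors on $\Free_k$ and $\Poly_k$ respectively, both with values in spectra or both with values in $\Mod_k$. Then $\hom(G\circ\cO,\cF)\simeq\hom(G,\cF\circ\Sym)$.
\item Let $\Phi'$ be an additive functor on free $k$-modules, and put $\Phi=\Phi'(k\otimes_\Z-)$. Then
\begin{align*}
\hom_{\cO_\Z}(L_{\cO_\Z/\Sph},\Phi\cO_\Z)&\simeq\hom_{\cO}(L_{\cO/\Sph},\Phi'\cO),\\
\hom_{\cO_\Z}(\Omega_{\cO_\Z/\Z},\Phi\cO_\Z)&\simeq\hom_{\cO}(L^{alg}_{\cO/\Z},\Phi'\cO),
\end{align*}
where $L^{alg}$ is the Andr\'e--Quillen cotangent complex.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), only the last claim needs an argument. The $\cO$-modules are generated under colimits and shifts by the free modules $\cO[h^Q]$ on the functors $h^Q=\Hom(Q,-)$. We have $h^P\times h^Q=h^{P\otimes_kQ}$. So the internal hom from $\cO[h^Q]$ to $\Phi\cO$ is $P\mapsto\Phi(P\otimes_kQ)$. This is the module associated with the additive functor $\Phi(-\otimes_kQ)$, and the claim follows by adjunction.

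For (2), the left Kan extension of $G$ along $\Sym:\Free_k\to\Poly_k$ sends $P$ to the colimit of $G(V)$ over the linear maps $V\to P$. This is $G(P)$, since $P$ is a free module.

For (3), restriction of modules along $k\otimes_\Z-:\Poly\to\Poly_k$ has a left adjoint. It sends $\cG$ to
\[
Q\mapsto\colim_{P\in\Poly_{/Q}}Q\otimes_P\cG(P).
\]
For $\cG=\Omega$ this is the definition of $L^{alg}_{Q/\Z}$. For $\cG=L_{\cO_\Z/\Sph}$ it is $L_{Q/\Sph}$, because $Q$ is the colimit of the $P$ in $E_\infty$-rings.
\end{proof}

By (1), $n$-equivalences are closed under tensor products over $\cO$. Using bar constructions, they are also closed under relative tensor products of $\cO$-algebras.

\subsection{The Topological Cotangent Complex}

Call $\lambda\in k$ \emph{generic} if $\lambda^m-\lambda$ is invertible for all $m\ge2$. Then $1-\lambda$ is invertible too. Let $\E=\cO\otimes_\Sph\cO$, viewed as an $\cO$-algebra through the left factor. Let $\mu:\E\to\cO$ be the multiplication, and put
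\[
\delta=\lambda\otimes1-1\otimes\lambda\in\pi_0(k\otimes_\Sph k).
\]

We will twice use the following fact. A scalar $\lambda$ is a natural endomorphism of the identity functor of $\Free_k$. So for any functors $F$ and $G$ on $\Free_k$, the endomorphisms of $\hom(F,G)$ induced by $F(\lambda)$ and by $G(\lambda)$ are homotopic.

\begin{lemma}\label{lemma:key}
Let $\lambda$ be generic, and let $E$ be a commutative $\E$-algebra such that $\delta$ maps to zero in $\pi_0E(k)$. Then $E\to\cO\otimes_\E E$ is an $n$-equivalence.
\end{lemma}

\begin{proof}
Write $\Sym=I\oplus R$, where $R=\bigoplus_{m\ne1}\Sym^m$. By Lemma \ref{lemma:formal}(2), applied to functors with values in spectra,
\[
\hom_\cO(\E,\Phi\cO)\simeq\hom(I,\Phi\circ I)\oplus\hom(I,\Phi\circ R).
\]
The functor $\Phi\circ I$ is additive, so the additive Yoneda lemma \cite[\S C.1.5]{SAG} shows that the first summand is the discrete spectrum $\Phi(k)$. The map $\mu^*$ sends $c\in\Phi(k)=\hom_\cO(\cO,\Phi\cO)$ to the transformation $v\mapsto\Phi(v)(c)$, where $v\in V$ is viewed as a map $k\to V$. So $\mu^*$ is an equivalence onto the first summand. If $J$ denotes the fiber of $\mu$, it follows that
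\[
\hom_\cO(J,\Phi\cO)\simeq\hom(I,\Phi\circ R).
\]

On the homotopy groups of the right side, $\lambda\otimes1$ acts through multiplication by $\lambda$ on $R$. The element $1\otimes\lambda$ acts through $I(\lambda)$, or equivalently through $R(\lambda)$, which is $\lambda^m$ on $\Sym^m$. Thus $\delta$ acts through the automorphism $\bigoplus_{m\neq1}(\lambda-\lambda^m)$ of $R$. This shows that the cofiber $J/\delta$ is negligible.

By Lemma \ref{lemma:formal}(1) and the bar construction, $(J/\delta)\otimes_\E E$ is negligible. Since $\delta$ is null on $E$, this module has $J\otimes_\E E$ as a retract. The latter is the fiber of $E\to\cO\otimes_\E E$.
\end{proof}

\begin{corollary}\label{cor:key}
Suppose that $k$ has a generic element.
\begin{enumerate}
\item The module $L_{\cO/\Sph}$ is negligible.
\item There is an $n$-equivalence of augmented commutative $\cO$-algebras
\[
\cO\otimes_k\cO\longrightarrow\cO\otimes_k\THH(k).
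\]
\end{enumerate}
\end{corollary}

\begin{proof}
Taking $E=\cO$ shows that $\cO\to S^1\otimes\cO$ is an $n$-equivalence. We have $S^{n+1}\otimes\cO\simeq\cO\otimes_{S^n\otimes\cO}\cO$, so by induction every $\cO\to S^n\otimes\cO$ with $n\ge1$ is one. Now (1) follows from \eqref{eq:cotangent}.

For (2), take $E=\cO\otimes_k\cO=\E\otimes_{k\otimes_\Sph k}k$. Then
\[
\cO\otimes_\E E\simeq\cO\otimes_{k\otimes_\Sph k}k\simeq\cO\otimes_k\THH(k).
\]
The composite of $E\to\cO\otimes_\E E$ with the augmentation to $\cO$ is the multiplication of $E=\cO\otimes_k\cO$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}(1)]
Let $k$ be obtained from $\Z[\lambda]$ by inverting $\lambda^m-\lambda$ for all $m\ge2$. It is an increasing union of subgroups $f^{-1}\Z[\lambda]$ with $f$ monic, and the successive quotients are free. So $k$ is a free abelian group with $\Z$ as a direct summand.

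Given $\Phi$, let $\Phi'$ be its composite with the forgetful functor from free $k$-modules. Then $\Phi$ is a retract of $\Phi'(k\otimes_\Z-)$. Apply Lemma \ref{lemma:formal}(3) and Corollary \ref{cor:key}(1).
\end{proof}

\subsection{K\"ahler Differentials over a Perfect Field}

Let $K$ be the perfect closure of $\F_p(\lambda)$, and put $\cO=\cO_K$. Then $\lambda^m-\lambda^d$ is invertible whenever $m\ne d$. We use two known results.

\begin{theorem}[B\"okstedt; see {\cite[Theorem 6.1]{BMS}}]\label{thm:bokstedt}
For a perfect field $K$ of characteristic $p$, the ring $\pi_*\THH(K)$ is a polynomial algebra $K[u]$ with $|u|=2$.
\end{theorem}

\begin{theorem}[Djament--Touz\'e, Cha{\l}upnik]\label{thm:even}
Let $K$ be an infinite perfect field of characteristic $p$, and let $G$ be a strict polynomial functor over $K$, homogeneous of degree $d$. Then the groups $\Ext^t(G,\Sym^d)$, computed among all functors from $\Free_K$ to $K$-vector spaces, vanish for odd $t$.
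\end{theorem}

In more detail, Djament and Touz\'e \cite[\S 1.1]{DT} extend the comparison theorem \cite[Theorem 3.10]{FFSS} to infinite perfect fields. This identifies the groups above with the colimit over $r$ of the groups $\Ext^t(G^{(r)},\Sym^{d\,(r)})$ between Frobenius twists, computed among strict polynomial functors. Those vanish for odd $t$ by \cite[Theorem 4.3]{chalupnik}; see also \cite[\S 4.1]{touze}.

Fix an additive functor $\Phi$ on $K$-vector spaces, and put $N=\Phi(K)$. Let $A=K[u]$, regarded as an ordinary augmented commutative ring with an auxiliary grading in which $|u|=2$. A subscript $t$ denotes the part of degree $t$. For a functor $G$ from $\Free_K$ to vector spaces, set
\[
\cH^t(G)=\Ext^t_\cO(\cO\otimes_KG(\cO),\Phi\cO)\cong\Ext^t(G,\Phi\circ\Sym),
\]
where the isomorphism is Lemma \ref{lemma:formal}(2).

For a commutative $K$-algebra $B$ and a finite set $S$, put $B^{\otimes S_+}=B\otimes_KB^{\otimes S}$. A pointed map $S_+\to S'_+$ induces a $B$-linear map $B^{\otimes S_+}\to B^{\otimes S'_+}$ by multiplying the factors in each fiber. In particular, $A^{\otimes S}=K\otimes_AA^{\otimes S_+}$ is a functor of $S_+$.

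\begin{lemma}\label{lemma:permutation}
\begin{enumerate}
\item There are isomorphisms
\[
\cH^t(I^{\otimes S})=\Ext^t_\cO(\cO^{\otimes S_+},\Phi\cO)\cong\Hom_K((A^{\otimes S})_t,N),
\]
natural in the pointed set $S_+$ and in $\Phi$.
\item For every group $H$ of permutations of $S$, the map $\cH^t(I^{\otimes S}/H)\to\cH^t(I^{\otimes S})^H$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $S$-fold tensor power over $\cO$ of the map in Corollary \ref{cor:key}(2). This is an $n$-equivalence
\[
\cO^{\otimes S_+}\to\cO\otimes_K\THH(K)^{\otimes_KS}.
\]
It is natural in $S_+$, because we began with a map of augmented commutative algebras. Now (1) follows from \eqref{eq:sections} and Theorem \ref{thm:bokstedt}. No signs occur, since $A$ is concentrated in even degrees.

For (2), let $G$ be any strict polynomial functor, homogeneous of degree $d$. Put $R_d=\bigoplus_{m\ne d}\Sym^m$. On $\Ext^*(G,\Phi\circ R_d)$, the map $G(\lambda)=\lambda^d$ acts in the same way as $\Phi(R_d(\lambda))$. Their difference is induced by the automorphism $\bigoplus_{m\ne d}(\lambda^d-\lambda^m)$ of $R_d$, so these groups vanish. Since $\Sym^d$ has finite-dimensional values, $\Phi\circ\Sym^d\cong\Hom_K((\Sym^d)^*,N)$. Therefore
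\[
\cH^t(G)\cong\Hom_K\big(\Tor_t((\Sym^d)^*,G),N\big),
\]
with $\Tor$ taken over the category $\Free_K$.

For $N=K$, Theorem \ref{thm:even} shows that these $\Tor$ groups vanish for odd $t$. So $\cH^t(G)=0$ for odd $t$ and every $\Phi$. By the long exact sequence, each $\cH^t$ is an exact functor on homogeneous strict polynomial functors of degree $d$. Apply it to the exact sequence
\[
\bigoplus_{h\in H}I^{\otimes S}\xrightarrow{\,1-h\,}I^{\otimes S}\to I^{\otimes S}/H\to0. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:field}
The group $\Ext^i_\cO(\Omega_{\cO/K},\Phi\cO)$ vanishes for $i\ne2$. For $i=2$ it is isomorphic to $N$, naturally in $\Phi$.
\end{proposition}

\begin{proof}
Every commutative $K$-algebra $B$ has a cotriple resolution $B_s=\Sym^{\circ(s+1)}(B)$. Its cotangent complex is computed by the simplicial module
\[
C_s(B)=B\otimes_{B_s}\Omega_{B_s/K}\cong B\otimes_K\Sym^{\circ s}(B).
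\]
When $B$ is a polynomial algebra, this resolves $\Omega_{B/K}$. We obtain a first quadrant spectral sequence
\[
E_1^{s,t}=\cH^t(\Sym^{\circ s})\Longrightarrow\Ext^{s+t}_\cO(\Omega_{\cO/K},\Phi\cO).
\]

The functor $\Sym^{\circ s}$ is a direct sum $\bigoplus_\tau I^{\otimes S_\tau}/H_\tau$. Here $\tau$ runs over the isomorphism classes of finite rooted trees with $s$ levels above the root, $S_\tau$ is the set of vertices in level $s$, and $H_\tau$ is the group of permutations of $S_\tau$ induced by automorphisms of $\tau$. By Lemma \ref{lemma:permutation},
\begin{equation}\label{eq:E1}
E_1^{s,t}\cong\Hom_K(\Sym^{\circ s}(A)_t,N)=\Hom_K\big((K\otimes_AC_s(A))_t,N\big).
\end{equation}

We claim that \eqref{eq:E1} respects the coface maps. Consider the composite of $B^{\otimes (S_\tau)_+}\to C_s(B)$ with a face map. An inner face only regroups the tensor factors. The last face multiplies together the factors in each innermost group. The zeroth face is the Leibniz rule: it is a sum over the outermost groups, and each term multiplies all factors outside the chosen group into the coefficient. In each case the composite is a finite sum of maps
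\[
B^{\otimes(S_\tau)_+}\xrightarrow{\ \phi_*\ }B^{\otimes(S_{\tau'})_+}\to C_{s-1}(B),
\]
where the trees $\tau'$ and the pointed maps $\phi$ do not depend on $B$. The same formulas thus hold for $\cO$ and for $A$. By Lemma \ref{lemma:permutation}(2), $E_1^{s,t}$ injects into $\prod_\tau\cH^t(I^{\otimes S_\tau})$. So the claim follows from the naturality in Lemma \ref{lemma:permutation}(1).

Since $A$ is a polynomial algebra, the homology of $K\otimes_AC_\bullet(A)$ is $K\otimes_A\Omega_{A/K}=K\cdot du$. It lies in simplicial degree $0$ and auxiliary degree $2$. Hence $E_2^{0,2}=N$, and all other $E_2^{s,t}$ vanish.
\end{proof}

\subsection{K\"ahler Differentials over the Integers}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}(2)]
Write $\Omega=\Omega_{\cO_\Z/\Z}$. The map $L_{\cO_\Z/\Sph}\to\Omega$ is the truncation to $\pi_0$, and it is a rational equivalence. So part (1) has two consequences. First, $\Omega\otimes\Q$ is negligible. Second, the fiber of this map is $1$-connective, and therefore
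\begin{equation}\label{eq:ext1}
\Ext^1_{\cO_\Z}(\Omega,\Phi\cO_\Z)=0\quad\text{for all }\Phi.
\end{equation}

The module $\Omega\otimes\Q/\Z$ is built by colimits and extensions from the modules $\Omega/p$. It thus suffices to show that each $\Omega/p$ is negligible. The spectrum $\hom(\Omega/p,\Phi\cO_\Z)$ consists of maps from $\Omega$ to the fiber of $p$ on $\Phi\cO_\Z$. That fiber is built from the modules associated with the kernel and cokernel of $p:\Phi\to\Phi$. So it suffices to show that $\hom(\Omega,\Phi\cO_\Z)=0$ when $\Phi$ is killed by $p$.

Such a $\Phi$ factors through $V\mapsto V/p$. Let $K$ be as above, and let $\Phi'$ be the resulting functor on $\F_p$-vector spaces, restricted to $K$-vector spaces. The inclusion $\F_p\to K$ splits linearly, so $\Phi$ is a retract of $\Phi'(K\otimes_\Z-)$. By Lemma \ref{lemma:formal}(3), it remains to prove that $L=L^{alg}_{\cO/\Z}$ is negligible, where $\cO=\cO_K$.

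Since $K$ is perfect, $L^{alg}_{K/\Z}\simeq\Sigma K$. The transitivity sequence is therefore
\[
\Sigma\cO\to L\to\Omega_{\cO/K}.
\]
Let $\Phi'$ be any additive functor on $K$-vector spaces. By \eqref{eq:sections} and Proposition \ref{prop:field}, the group $\Ext^i_\cO(L,\Phi'\cO)$ vanishes for $i\ne1,2$, and there is an exact sequence
\[
0\to\Ext^1_\cO(L,\Phi'\cO)\to\Phi'(K)\xrightarrow{\ c\ }\Phi'(K)\to\Ext^2_\cO(L,\Phi'\cO)\to0,
\]
natural in $\Phi'$. The first group vanishes by \eqref{eq:ext1} and Lemma \ref{lemma:formal}(3), so $c$ is injective.

When $\Phi'$ is the identity functor, $c$ is an injective endomorphism of a one-dimensional vector space, and so is bijective. In general, every element of $\Phi'(K)$ is the image of $1\in K$ under a natural transformation from the identity functor to $\Phi'$. By naturality, $c$ is always surjective. Thus $L$ is negligible.
\end{proof}

\end{document}
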